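\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand\cF{{\cal F}}
\newcommand\cL{{\cal L}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\bbr{{\mathbb R}}
\newcommand\fdem{$\Box$}

\begin{document}

\begin{frontmatter}

\title{Ruin Probabilities with Investments:\\
Shifted Powers, Monotonicity, Asymptotic Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an insurance company whose business process has exponentially
distributed jumps of both signs and whose reserve is held in an asset following
a geometric Brownian motion. Kabanov and Pukhlyakov proved that its ruin
probability $\Psi(u)$ is asymptotic to $Ku^{-\beta}$, $K>0$, if the parameter
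$\beta$ of the asset is positive, and equals one otherwise. We derive both
statements from one observation: for an explicit constant $r$ and every
positive $\gamma\ge\beta$ the function $(u-r)^\gamma\Psi(u)$ is non-decreasing
for $u>r$. The proof uses the It\^o formula for a shifted power function, the
Markov property, and L\'evy's zero-one law. It needs no smoothness of $\Psi$,
no equation for $\Psi$, and no renewal theory.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Risky investments change the conclusions of collective risk theory. Suppose that
the reserve of an insurer is held in a geometric Brownian motion with mean
return $a$ and volatility $\sigma$, and put $\beta:=2a/\sigma^2-1$. Even for
exponentially distributed claims, the ruin probability $\Psi(u)$ then behaves
for large initial capital $u$ as $Ku^{-\beta}$ when $\beta>0$, and ruin is
certain when $\beta\le 0$. For non-life insurance see \cite{FrKP}, \cite{PZ},
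and for life insurance see \cite{KP}. The model combining the two branches is the
subject of the main theorem of Kabanov and Pukhlyakov \cite{KPu}.

Three routes to the exact asymptotics are known to us. The first, taken in
\cite{KPu} and extended to Erlang jumps in \cite{Yur}, is to prove that $\Psi$
is twice differentiable, pass from an integro-differential equation to an
ordinary one, and integrate the latter asymptotically. A separate lower bound
shows that $K\neq 0$. The second relies on Goldie's implicit renewal theory
\cite{Gol} and covers much more general models, see \cite{Pa02}, \cite{BKM},
\cite{KP2020}. The third and most elementary one, developed in \cite{Pr1},
\cite{Pr2}, \cite{AK}, constructs a solution of the integro-differential
equation by means of Volterra equations and identifies it by a verification
theorem. These three papers deal with jumps of one sign. Certain ruin is usually
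treated by another argument, see \cite{Pa98}, \cite{PZ}. In \cite{KPu} it is
obtained from an ergodic theorem for an autoregression sampled at ladder times.

Here we give a short proof of the whole theorem of \cite{KPu} (Theorem
\ref{main} below) which follows none of these routes. For $\beta>0$ the price
process descends from $u$ to a level $v<u$ with probability $(v/u)^\beta$. It
turns out that the entire effect of the business process can be absorbed by a
constant shift of the argument of this power function. A shift in one direction
gives a submartingale, and a shift in the other gives a supermartingale. The
submartingale shows that $(u-r)^\gamma\Psi(u)$ is non-decreasing for all
positive $\gamma\ge\beta$. If $\beta\le0$, letting $\gamma\downarrow0$ leads to
certain ruin. If $\beta>0$, we take $\gamma=\beta$, the supermartingale shows
that this monotone function is bounded, and so it has a finite positive limit.

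Estimating hitting probabilities by sub- and supermartingales is the classical
method of Lyapunov functions, see \cite{Lam}, \cite{MPW}. Martingale arguments
were applied to ruin with investments in \cite{MS} and \cite{XY}, and our Lemma
\ref{comp} is a version with inequalities of the verification theorems in
\cite{PG} and \cite{AK}. The use of the zero-one law in Lemma \ref{escape} is
also a standard device. What we have not found in the literature is the
monotonicity property (Proposition \ref{mono}), which lets this method deliver
the existence of the limit and not only bounds. No result of the papers cited
above is used in the proofs.

\section{The model}

Let $W$ be a Wiener process and let $P$ be an independent compound Poisson
process with drift $c\in\bbr$. They generate the filtration $(\cF_t)$, augmented
in the usual way. Downward and upward jumps of $P$ arrive with intensities
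$\alpha_1\ge0$ and $\alpha_2\ge 0$, and their sizes are exponentially
distributed with means $\mu_1$ and $\mu_2$. Thus, the jump measure $p(dt,dy)$ of
$P$ has the compensator $\Pi(dy)dt$, where
\begin{equation}\label{Pi}
\Pi(dy)=\Big(\frac{\alpha_1}{\mu_1}e^{y/\mu_1}I_{\{y<0\}}
+\frac{\alpha_2}{\mu_2}e^{-y/\mu_2}I_{\{y>0\}}\Big)dy .
\end{equation}
Throughout the paper $a\in\bbr$, $\sigma>0$, and $P$ is not an increasing
process, that is, $\alpha_1>0$ or $c<0$.

The reserve $X=X^u$ is the strong Markov process solving
$$
dX_t=X_t(a\,dt+\sigma\,dW_t)+dP_t,\qquad X_0=u .
$$
With $\eta_t:=(a-\sigma^2/2)t+\sigma W_t$ it is given by the formula
\begin{equation}\label{X}
X^u_t=e^{\eta_t}\Big(u+\int_0^te^{-\eta_s}dP_s\Big).
\end{equation}
For $v\ge 0$ we put
$$
\tau^u_v:=\inf\{t\ge0\colon X^u_t\le v\},\qquad
\Psi_v(u):=\P(\tau^u_v<\infty).
$$
Then $\tau^u:=\tau^u_0$ is the time of ruin and $\Psi:=\Psi_0$ is the ruin
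probability. It equals one on $]-\infty,0]$ and, by (\ref{X}), is non-increasing
on $\bbr$.

Let $u>v>0$. The strong Markov property gives
$\Psi(u)=\E\,\Psi(X^u_{\tau^u_v})I_{\{\tau^u_v<\infty\}}$. Since
$X^u_{\tau^u_v}\le v$ on the set $\{\tau^u_v<\infty\}$, we have
\begin{equation}\label{markov}
\Psi(v)\Psi_v(u)\le\Psi(u)\le\Psi_v(u).
\end{equation}

\noindent
{\bf Notations.} We write $\beta:=2a/\sigma^2-1$, $\beta^+:=\beta\vee0$, and
\begin{equation}\label{r}
m:=\int|y|(1+|y|)^{\beta^++1}\,\Pi(dy)<\infty,\qquad
r:=1+\frac{4(|c|+m)}{\sigma^2}.
\end{equation}

We start with a simple fact valid for all values of $\beta$.

\begin{lemm}\label{escape}
Let $u>0$. Then $\Psi(u)>0$. Moreover, almost surely on the set
$\{\tau^u=\infty\}$ we have $\Psi(X^u_n)\to0$ and $X^u_n\to\infty$ as the
integer $n$ tends to infinity.
\end{lemm}

\noindent
{\sl Proof.} Suppose that $\alpha_1>0$ and let $T$ be the first jump time of
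$P$. The jump $\Delta P_T$ is unbounded from below and independent of $X_{T-}$,
so $\P(X_T\le 0)>0$. Suppose now that $c<0$. The event that $P$ has no jumps on
$[0,1]$ has positive probability and is independent of $W$. On this event, by
(\ref{X}) and Jensen's inequality,
$$
e^{-\eta_1}X_1\le u-|c|\exp\Big(-\int_0^1\eta_s\,ds\Big).
$$
The integral is a non-degenerate Gaussian variable, so $\P(X_1\le0)>0$. In both
cases $\Psi(u)>0$.

By L\'evy's zero-one law, $\P(\tau^u<\infty\,|\,\cF_n)\to I_{\{\tau^u<\infty\}}$
a.s. On the set $\{\tau^u>n\}$ this conditional probability equals $\Psi(X_n)$.
Hence, $\Psi(X_n)\to0$ a.s. on $\{\tau^u=\infty\}$. As $\Psi$ is strictly
positive and non-increasing, this forces $X_n\to\infty$. \fdem

\medskip
Our aim is to prove the main theorem of \cite{KPu}.

\begin{theo}\label{main}
$(i)$ If $\beta>0$, then $\Psi(u)=Ku^{-\beta}(1+o(1))$ as $u\to\infty$, where
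$0<K<\infty$.

$(ii)$ If $\beta\le0$, then $\Psi(u)=1$ for all $u>0$.
\end{theo}

\section{Shifted powers and a lower bound}

For $\gamma>0$, $b\in\bbr$, and $v>b\vee0$ we consider the function
\begin{equation}\label{f}
f(x):=\Big(\frac{v-b}{(x\vee v)-b}\Big)^{\gamma},\qquad x\in\bbr.
\end{equation}
It equals one on $]-\infty,v]$. On $[v,\infty[$ it is smooth and convex and
decreases to zero; $f'(v)$ will mean the right derivative. For $x>v$ put
$$
\cL f(x):=\frac12\sigma^2x^2f''(x)+(ax+c)f'(x)+\int\big(f(x+y)-f(x)\big)\Pi(dy).
$$
We have $f'(x)<0$ and $f''(x)=(\gamma+1)|f'(x)|/(x-b)$. Using the identities
$a=\sigma^2(\beta+1)/2$ and $x^2/(x-b)=x+bx/(x-b)$, we obtain that
\begin{equation}\label{key}
\frac{\cL f(x)}{|f'(x)|}
=\frac{\sigma^2}{2}\Big((\gamma-\beta)x+(\gamma+1)\frac{bx}{x-b}\Big)-c+J(x),
\qquad x>v,
\end{equation}
where
$$
J(x):=\int\frac{f(x+y)-f(x)}{|f'(x)|}\,\Pi(dy).
$$

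\begin{lemm}\label{comp}
Let $u>v$. If $\cL f\ge0$ on $]v,\infty[$, then $\Psi_v(u)\ge f(u)$. If
$\cL f\le0$ on $]v,\infty[$, then $\Psi_v(u)\le f(u)$.
\end{lemm}

\noindent
{\sl Proof.} Put $\theta:=\tau^u_v$. For $s\le\theta$ the left limits $X_{s-}$
lie in $[v,\infty[$, where $f$ coincides with a function smooth on $]b,\infty[$.
Applying the It\^o formula between the jumps of $P$ and adding the jumps of
$f(X)$, we get that
\begin{align*}
f(X_{t\wedge\theta})={}&f(u)+\int_0^{t\wedge\theta}\cL f(X_s)\,ds
+\sigma\int_0^{t\wedge\theta}X_{s-}f'(X_{s-})\,dW_s\\
&+\int_0^{t\wedge\theta}\!\!\int\big(f(X_{s-}+y)-f(X_{s-})\big)
\big(p(ds,dy)-\Pi(dy)ds\big).
\end{align*}
The last two terms have zero mean, because $f$ is bounded, $xf'(x)$ is bounded
on $[v,\infty[$, and $\Pi$ is finite. So, $\E f(X_{n\wedge\theta})\ge f(u)$ in
the first case and $\E f(X_{n\wedge\theta})\le f(u)$ in the second.

If $\theta<\infty$, then $f(X_\theta)=1$. If $\theta=\infty$, then
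$\tau^u=\infty$ and $f(X_n)\to0$ a.s. by Lemma \ref{escape}. By bounded
convergence, $\E f(X_{n\wedge\theta})\to\Psi_v(u)$. \fdem

\begin{prop}\label{mono}
Let $\gamma>0$ and $\gamma\ge\beta$. Then
\begin{equation}\label{lower}
\Psi(u)\ge\Big(\frac{v-r}{u-r}\Big)^{\gamma}\Psi(v),\qquad u>v>r.
\end{equation}
In other words, $(u-r)^\gamma\Psi(u)$ is non-decreasing on $]r,\infty[$.
\end{prop}

\noindent
{\sl Proof.} Take $b=r$ in (\ref{f}) and let $x>v$. The increment $f(x+y)-f(x)$
is non-negative for $y\le0$. For $y>0$ it is at least $-y|f'(x)|$, by convexity.
Hence, $J(x)\ge-m$. Since $\gamma\ge\beta$ and $x/(x-r)\ge1$, the right-hand
side of (\ref{key}) is at least
$$
\sigma^2r/2-|c|-m>0 .
$$
Lemma \ref{comp} gives $\Psi_v(u)\ge f(u)$, and (\ref{lower}) follows from the
first inequality in (\ref{markov}). \fdem

\section{High volatility: ruin is certain}

\noindent
{\sl Proof of Theorem \ref{main}$(ii)$.} When $\beta\le0$, the inequality
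(\ref{lower}) holds for every $\gamma>0$. Fix $v>r$ and let $\gamma\downarrow0$.
We get that $\Psi(u)\ge\Psi(v)$ for all $u>v$. The same is true for $u\le v$
because $\Psi$ is non-increasing. Thus, $\inf\Psi=\Psi(v)>0$. But, by Lemma
\ref{escape}, $\Psi(X^u_n)\to0$ a.s. on the set $\{\tau^u=\infty\}$. Therefore,
this set has probability zero for every $u>0$. \fdem

\section{Low volatility: upper bound and asymptotic behavior}

\begin{prop}\label{upper}
If $\beta>0$, then
$$
\Psi(u)\le\Big(\frac{2r}{u+r}\Big)^{\beta},\qquad u>r.
$$
\end{prop}

\noindent
{\sl Proof.} Take $\gamma=\beta$, $b=-r$, $v=r$ in (\ref{f}) and let $x>r$. The
increment $f(x+y)-f(x)$ is non-positive for $y\ge0$. For $y<0$ put
$z:=(x+y)\vee r$, so that $f(x+y)=f(z)$, $0\le x-z\le|y|$, and $z+r\ge1$. By
convexity,
$$
\frac{f(x+y)-f(x)}{|f'(x)|}\le|y|\,\frac{|f'(z)|}{|f'(x)|}
=|y|\Big(1+\frac{x-z}{z+r}\Big)^{\beta+1}\le|y|(1+|y|)^{\beta+1}.
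$$
Hence, $J(x)\le m$. Since $x/(x+r)\ge1/2$, the right-hand side of (\ref{key}) is
at most
$$
-\sigma^2r/4+|c|+m<0 .
$$
By the second inequality in (\ref{markov}) and Lemma \ref{comp},
$\Psi(u)\le\Psi_r(u)\le f(u)$. \fdem

\medskip
\noindent
{\sl Proof of Theorem \ref{main}$(i)$.} On $]r,\infty[$ the function
$(u-r)^\beta\Psi(u)$ is strictly positive by Lemma \ref{escape}, non-decreasing
by Proposition \ref{mono}, and bounded by $(2r)^\beta$ by Proposition
\ref{upper}. So, it has a limit $K\in\,]0,(2r)^\beta]$ as $u\to\infty$. Since
$u/(u-r)\to1$, we conclude that $u^\beta\Psi(u)\to K$. \fdem

\medskip
\noindent
{\sl Remark.} The exponential form of (\ref{Pi}) was used only twice: to have
$m<\infty$ and, in Lemma \ref{escape}, to have unbounded downward jumps. The
same proof therefore gives Theorem \ref{main} for every finite measure $\Pi$
with $m<\infty$, provided that $c<0$ or the support of $\Pi$ is unbounded from
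below. The jumps need not have a density. We chose the moment condition to keep
the estimates short, and it is stronger than those in, e.g., \cite{KP2020} and
\cite{AK}.

\end{document}
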